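\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,mathrsfs,bm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\gB}{\mathfrak B}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
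\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\mm}{\bm m}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Iq}{\mathcal A_Q}
\newcommand{\etaa}{\bm\eta}
\newcommand{\phii}{\bm\varphi}
\newcommand{\Phii}{\bm\Phi}
\newcommand{\Psii}{\bm\Psi}

\title[A short construction of the branched center manifold]{A short construction of the branched center manifold for $2$-dimensional almost minimal currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

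\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Lellis, Spadaro and Spolaor on the existence of a branched center manifold, and of a normal approximation over it. It applies to $2$-dimensional currents which are area minimizing in a Riemannian manifold, semicalibrated, or spherical cross sections of area minimizing cones. The current is compared with solutions of its own mean curvature system instead of planes. This leaves a single stopping rule, removes Dir-minimizers from the argument, and bounds all errors by a weighted $L^2$ norm of the approximation.
\end{abstract}

\maketitle

The interior singularities of a $2$-dimensional area minimizing current are isolated. Chang \cite{Chang} deduced this from Almgren's theory \cite{Alm} and from the existence of a ``branched center manifold'', whose construction he only outlined. De Lellis, Spadaro and Spolaor carried out the construction in \cite{DSS3}, following the scheme set up in \cite{DS4} for the unbranched case. Together with the approximation theorem of \cite{DSS2} and the blow-up analysis of \cite{DSS4}, it shows that the singular set is discrete in each of the following classes.

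\begin{definition}\label{d:classes}
Let $T$ be a $2$-dimensional integral current in $\R^{2+n}$. We consider three cases.
\begin{itemize}
\item[(a)] $T$ is supported in a submanifold $\Sigma$ and minimizes area in $\Sigma$.
\item[(b)] $T$ is semicalibrated: $\omega(\vec T)=1$ holds $\|T\|$-a.e.\ for some $2$-form $\omega$ of comass at most $1$.
\item[(c)] $T$ is supported in a sphere $\Sigma$, and the cone over $T$ with vertex at the center of $\Sigma$ minimizes area.
\end{itemize}
\end{definition}

In this note we give a much shorter proof of the main theorem of \cite{DSS3}. It is stated, with somewhat better estimates, as Theorem \ref{t:main}.

In \cite{DS4,DSS3} the current is compared with planes. A plane approximates a curved surface only to second order, and this shapes the whole proof. There are three stopping conditions and a hierarchy of parameters. Local averages are computed in tilted coordinates and must be compared across different tilts. Two kinds of stopped squares need separate lower bounds, one of which rests on harmonic approximation and on the theory of Dir-minimizers.

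Here the current is compared with graphs that solve the same mean curvature system. We stop at the scale $s$ at which no such graph approximates it to order $s^p$, for one large exponent $p$. Neighboring graphs are then so close that interpolation alone makes the glued surface $C^{3,\kappa}$. Every error is bounded by the square of the height, so the Dirichlet energy never has to be estimated from below. The only lower bound we need is a unique continuation property, which in two dimensions has a short direct proof.

Several of these ideas have appeared before. Brena, De Lellis and Franceschini \cite{BDF} replaced planes by minimal graphs in their work on stationary varifolds. Lemmas \ref{l:solve} and \ref{l:height}, and the replacement of an average by a solution of the linearized system, are variants of their arguments. The closest construction is in the preprint \cite{OAI}, which studies stationary varifolds in Euclidean space near generic points. There minimal graphs are fitted until a height bound fails, they are centered to second order and glued, and a limiting squared-height measure is shown to charge every ball. Our outline is the same, although we use no result of \cite{BDF,OAI}. Another recent center manifold, for varifolds with an $\eps$-regularity property, is built in \cite{KMW}. Our final covering argument is a simplified form of the one in \cite{DSS3}.

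Three steps make this outline work, and keep it short, in the present setting. Proposition \ref{p:approx} derives a strong approximation theorem over curved graphs from the flat one by a stopping time. Proposition \ref{p:center} centers a graph to second order although the mean curvature is only $C^{1,\eps_0}$ in the position. Proposition \ref{p:uc} obtains unique continuation from two classical facts: the Hopf differential is holomorphic (see \cite{Lin} for multiple valued maps), and the logarithm of the norm of a conformal harmonic map is subharmonic \cite{BR}.

\section{Preliminaries and the main theorem}

\subsection{Notation and first assumptions}
Points of $\R^2\times\R^n$ are written $q=(x,y)$, vectors $v=(v',v'')$, and $\pi_0=\R^2\times\{0\}$. We write $B_r$ for discs, $\bB_r$ for balls of $\R^{2+n}$, and $\bC_r=B_r\times\R^n$. The cylinder $\bC_r(q,\pi)$ has its base parallel to the plane $\pi$, and $\bp_\pi$ is the orthogonal projection onto $\pi$. The dilation of $T$ by $1/r$ is $T_{0,r}$. For currents we follow \cite{Sim}. For $Q$-valued maps $f=\sum_i\cur{f_i}$ we follow \cite{DS1,DS2}: $\etaa\circ f=\frac1Q\sum_if_i$ is the average, and $\bG_f$, $\bT_f$ are the currents carried by the graph and by the image.

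\begin{assumption}\label{a:base}
$T$ is as in Definition \ref{d:classes}, has bounded support, and has no boundary in $\bC_2$. Its tangent cone at $0$ is $\Theta(T,0)\cur{\pi_0}\neq0$. For some $\eps_0\in\,]0,1[$ the following holds. In cases (a) and (c), $\Sigma$ is near $0$ the graph of a $C^{3,\eps_0}$ map $\Psi:\R^{2+\bar n}\to\R^{n-\bar n}$ with $\Psi(0)=0$ and $D\Psi(0)=0$. In case (b), $\omega$ is of class $C^{2,\eps_0}$.
\end{assumption}

Everything is local, so we may take $\Sigma$ to be an entire graph with slope as small as we wish. In all three cases
\begin{equation}\label{e:H}
\int\dv_TX+X\cdot\sH(q,T_qT)\,d\|T\|=0\qquad\forall X\in C^1_c(\bC_2;\R^{2+n}),
\end{equation}
where $\sH(q,\pi)\perp\pi$ is a function of the point $q$ and of the \emph{unoriented} plane $\pi$.

In cases (a) and (c), $T$ is stationary in $\Sigma$. We extend the second fundamental form $A_\Sigma$ to a $C^{1,\eps_0}$ tensor on $\R^{2+n}$ and let $\sH$ be the component orthogonal to $\pi$ of its trace on $\pi$. In case (b), let $\phi_t$ be the flow of $X$. The inequality $\mathbf M((\phi_t)_\sharp T)\ge T(\phi_t^*\omega)$ is an equality at $t=0$, so $\delta T(X)=\int d\omega(X\wedge\vec T)\,d\|T\|$. We may thus take $X\cdot\sH=-\omega(\vec\pi)\,d\omega(X\wedge\vec\pi)$.

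Let $\|\sH\|$ be the sum of the $C^{1,\eps_0}$ norms in $q$ of $\sH$ and of its first three derivatives in $\pi$. After a cutoff it is finite. Let $\Omega$ be $\|A_\Sigma\|_{C^0}$ in cases (a) and (c), and $\|d\omega\|_{C^0}$ in case (b). A dilation by $1/s\ge1$ multiplies $\|\sH\|$ and $\Omega$ by at most $s$.

\subsection{Branchings}
The surface $\gB_{\bar Q,r}=\{(z,w)\in\C^2:w^{\bar Q}=z,\ |z|<r\}$, with the flat metric $e_{\bar Q}=|dz|^2$, is a cone of angle $2\pi\bar Q$. We usually denote its points by $x$, with $|x|=|z|$, and we identify a disc which avoids the vertex with its image in the $z$-plane. The set $\{|x|<r\}$ is denoted by $B_r$. The following terminology is that of \cite{DSS3}.

\begin{definition}\label{d:branching}
The graph of a continuous $u:\gB_{\bar Q,r}\to\R^n$ is an \emph{admissible $\alpha$-smooth and $b$-separated $\bar Q$-branching} if there are $C_i,c_s>0$ such that, for $x\ne0$,
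\begin{equation}\label{e:adm}
|D^ju(x)|\le C_i|x|^{1+\alpha-j}\quad(0\le j\le3),\qquad[D^3u]_{\alpha,B_{|x|/2}(x)}\le C_i|x|^{-2},
\end{equation}
and $|u(z,w)-u(z,w')|\ge4c_s|z|^b$ whenever $w\ne w'$. For $a>b$ its \emph{horned neighborhood} is
\[
\mathbf V_{u,a}=\{(z,y):|y-u(z,w)|<c_s|z|^a\text{ for some }w\}.
\]
A \emph{conformal parametrization} is a homeomorphism $\Psii$ of some $\gB_{\bar Q,r'}$ onto a neighborhood of $0$ in $\gr(u)$ with two properties. First, $\Psii-(z,0)$ satisfies \eqref{e:adm}. Second, the pulled back metric is $\lambda e_{\bar Q}$, where $|D^j(\lambda-1)|\le C_i|x|^{2\alpha-j}$ for $j\le2$ and $[D^2\lambda]_{\alpha,B_{|x|/2}(x)}\le C_i|x|^{\alpha-2}$.
\end{definition}

\begin{assumption}\label{a:ind}
$T$ is as in Assumption \ref{a:base}. There are exponents $0<\alpha<1/(2\bar Q)$, $\gamma>0$, $a>b>1$ and an admissible $\alpha$-smooth and $b$-separated $\bar Q$-branching $\gr(u)$ such that:
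\begin{itemize}
\item[(Hor)] near the origin, $\spt(T)\subset\mathbf V_{u,a}\cup\{0\}$;
\item[(Dec)] if $q=(x,y)\in\spt(T)\setminus\{0\}$ is close to the origin, $V$ is the component of $\mathbf V_{u,a}$ over $B_{|x|/4}(x)$ containing $q$, and $\pi$ is the oriented tangent plane over $x$ to the sheet of $\gr(u)$ in $V$, then
\[
\int_{V\cap\bB_{|x|/4}(q)}|\vec T-\vec\pi|^2\,d\|T\|\le C|x|^{2+2\gamma}.
\]
\end{itemize}
\end{assumption}

These hypotheses are contained in those of \cite{DSS3}. There $T$ is also irreducible, its density is bounded by $Q$ away from $0$, and (Dec) is required at smaller radii as well.

Over a small disc $D\subset\gB_{\bar Q,1}\setminus\{0\}$ there is a well-defined component of $\mathbf V_{u,a}$. When we speak of $T$ over $D$, or integrate on $D\times\R^n$, we mean the part of $T$ in that component. By the constancy theorem this part projects to $Q\cur D$ for some integer $Q$, which does not depend on $D$ because the punctured cone is connected. Blowing up at $0$ gives $\Theta(T,0)=Q\bar Q$. In particular $Q\ge1$, and there is a point of $\spt(T)$ over every $x$.

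\subsection{The main theorem}

\begin{theorem}[Center manifold approximation]\label{t:main}
Let $T$ satisfy Assumption \ref{a:ind}. There are $\gamma_0,\eta_0\in\,]0,1[$, depending only on $n,Q,\eps_0,\alpha,\gamma,a$, with the following property. Given $\mm\in\,]0,1]$, let $r_0$ be sufficiently small and set $S=T_{0,r_0}$. Then there are an admissible $\gamma_0$-smooth and $b$-separated $\bar Q$-branching $\cM$, a conformal parametrization $\Psii:\gB_{\bar Q,2}\to\cM$ and a map $\cN:\gB_{\bar Q,2}\to\Iq(\R^{2+n})$ such that, for all $r\in\,]0,1[$:
\begin{itemize}
\item[(i)] $Q\bar Q=\Theta(T,0)$ and, with $A_\cM$ evaluated at $\Psii(z,w)$,
\[
|D(\Psii-(z,0))|+|z|\big(|D^2\Psii|+|A_\cM|\big)+|z|^2\big(|D^3\Psii|+|D_\cM A_\cM|\big)\le\mm|z|^{\gamma_0}.
\]
\item[(ii)] Each $\cN_i(z,w)$ is orthogonal to $\cM$ at $\Psii(z,w)$.
\item[(iii)] $\spt(S)\cap\bC_1\setminus\{0\}$ lies in a horned neighborhood of $\cM$ on which the nearest point projection $\bP$ is defined, and
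\[
\|\cN|_{B_r}\|_{C^0}+\sup\big\{|q-\bP(q)|:q\in\spt(S)\cap\bP^{-1}(\Psii(B_r))\big\}\le\mm\,r^a.
\]
\item[(iv)] With $\bF(r)=\int_0^rt^{\gamma_0-2}\int_{\partial B_t}|\cN|^2\,dt$,
\[
\Lip(\cN|_{B_r})\le\mm\min\{\bF(r)^{\eta_0},r^{\eta_0}\},\qquad\int_{B_r}|z|^{\gamma_0-1}|\etaa\circ\cN|\le\mm\,\bF(r).
\]
\item[(v)] With $\cF=\sum_i\cur{\Psii+\cN_i}$,
\[
\|S-\bT_\cF\|\big(\bP^{-1}(\Psii(B_r))\big)\le\mm\,\bF(r).
\]
\end{itemize}
\end{theorem}

In \cite[Theorem 2.6]{DSS3} the right hand sides involve powers of a smallness parameter $\mm_0\in\,]0,1]$ attached to $T$, the energy $\mathbf D(r)=\int_{B_r}|D\cN|^2$, and $\bm\Lambda=\mathbf D+\bF$. The height is bounded there by $C\mm_0^{1/4}r^{1+\gamma_0/2}$, the Lipschitz constant by $C\min\{\bm\Lambda^{\eta_0},\mm_0^{\eta_0}r^{\eta_0}\}$, and the last two errors by $C\bm\Lambda^{\eta_0}\mathbf D+C\bF$. Our $\gamma_0$ is less than $a-1$, so that theorem follows, with $C=1$, by taking $\mm=\mm_0$.

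In cases (a) and (c) the construction of \cite{DSS3} also keeps $\cM$ and the values of $\cF$ inside $\Sigma$. This is not part of the statement, but Appendix \ref{s:sigma} shows how to arrange it.

\subsection{The results we quote}
We use three results which are also inputs of \cite{DSS3}, and nothing from \cite{DSS3} or \cite{DS4} themselves. A constant is called \emph{geometric} if it depends only on $n$, $Q$ and $\eps_0$.

The first result is Almgren's strong approximation theorem. It is \cite[Theorem 1.4]{DS3} in case (a), and the main theorem of \cite{DSS2} in cases (b) and (c).

\begin{theorem}\label{t:strong}
There are geometric constants $\beta_0\in\,]0,\frac12]$, $E_0$ and $C$ with the following property. Let $T$ be as in Definition \ref{d:classes}, let $\pi$ be close to $\pi_0$, and let $r\le1$. Suppose that $T$ has no boundary in $\bC_{4r}(q,\pi)$, that it projects to $Q$ times the base, and that
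\[
r^{-2}\int_{\bC_{4r}(q,\pi)}|\vec T-\vec\pi|^2\,d\|T\|+r^2\Omega^2\le E\le E_0.
\]
Then there are a $Q$-valued map $f$ on the base $B$ of $\bC_r(q,\pi)$ and a set $K\subset B$ such that $T=\bG_f$ over $K$, $\Lip(f)\le CE^{\beta_0}$ and
\[
|B\setminus K|+\Big|\|T\|(\bC_r(q,\pi))-Q|B|-\frac12\int_B|Df|^2\Big|\le CE^{1+\beta_0}r^2.
\]
\end{theorem}

The mass over $K$ is at least $Q|K|+\frac12\int_K|Df|^2-CE^{1+2\beta_0}r^2$. Hence the mass over $B\setminus K$ is at most $CE^{1+\beta_0}r^2$. We only need the resulting estimate
\begin{equation}\label{e:strong}
\|T\|\big(\bC_r(q,\pi)\cap\{|\vec T-\vec\pi|>CE^{\beta_0}\}\big)\le CE^{1+\beta_0}r^2.
\end{equation}

The second result is the Lipschitz truncation \cite[Proposition 2.2]{DS3}, which assumes no minimality.

\begin{theorem}\label{t:trunc}
Let $S$ be an integral current with bounded support and no boundary in $\bC_8$, which projects to $Q\cur{B_8}$. Set $\be_S(A)=\|S\|(A\times\R^n)-Q|A|$, and assume $C\be_S(B_8)<\delta<1$ for a suitable geometric $C$. Let $K\subset B_6$ be the set where the non-centered maximal function of $\be_S$ in $B_8$ is less than $\delta$. Then $S=\bG_f$ over $K$ for some $f:B_6\to\Iq(\R^n)$ with $\Lip(f)\le C\delta^{1/2}$.
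\end{theorem}

The third result is \cite[Theorem 1.7]{DS1}: a Lipschitz $Q$-valued map on a subset of $\R^2$ extends to $\R^2$, with the Lipschitz constant multiplied by a geometric factor. Everything else that we use is classical.

\section{Center manifold: the construction algorithm}

\subsection{Choice of the exponents}
We set
\begin{gather*}
\kappa=\frac{\eps_0}8,\qquad\beta=\min\Big\{\frac{\beta_0}4,\frac{\eps_0}{12}\Big\},\qquad p=\frac4\beta,\qquad\sigma=\frac12\min\{\alpha,\gamma,a-1\},\\
\gamma_1=\sigma\beta,\qquad\gamma_0=\frac{\gamma_1}4,\qquad\eta_0=\frac{\beta}{6+3/\sigma}.
\end{gather*}
Then $\gamma_0<\kappa$, $\eta_0<\gamma_1$ and $\bar Q\gamma_1<1$. For a function $\phi$ on the punctured cone we write $\phi=O_k(|x|^t)$ if the functions $|x|^{-t}\phi(x+|x|\,\cdot\,)$ are uniformly bounded in $C^{k,\kappa}(B_{1/2})$.

\subsection{Three local statements}
For a map $g$ from a disc to $\R^n$, let $\Phi(x)=(x,g(x))$ and let $\vec\tau_g(x)$ be the oriented tangent plane to its graph.

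\begin{definition}\label{d:fit}
A $C^3$ map $g$ is a \emph{solution} if its graph has mean curvature $\sH(\Phi,\tau_g)$. A $C^1$ map $g$ \emph{fits $T$ within $h$ over $B$} if
\[
|y-g(x)|\le h\ \text{ on }\spt(T)\cap(B\times\R^n),\qquad\int_{B\times\R^n}|\vec T-\vec\tau_g(x)|^2\,d\|T\|\le h^2.
\]
\end{definition}

If $|Dg|\le1$, then $dx^1\wedge dx^2(\vec T)\ge c-C|\vec T-\vec\tau_g|^2$. So if $T$ projects to $Q\cur B$ and $g$ fits it within $h$, then
\begin{equation}\label{e:mass}
\|T\|(B\times\R^n)\le C|B|+Ch^2.
\end{equation}

\begin{assumption}\label{a:loc}
$T$ is as in Definition \ref{d:classes} and satisfies \eqref{e:H} in $\bC_{10}$. It has no boundary there and projects to $Q\cur{B_{10}}$. The map $g\in C^3(B_{10})$ fits $T$ within $h>0$ over $B_{10}$. Moreover
\[
h\le\eps,\qquad\|Dg\|_{C^2}\le\eps,\qquad\|D^2g\|_{C^0}+\|\sH\|+\Omega\le\mu\le\eps,
\]
where $\eps$ is smaller than a geometric constant.
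\end{assumption}

Let $\bn(t)\nu$ be the component of $(0,\nu)$ orthogonal to the graph of $g$ at $\Phi(t)$. The formula
\[
q=\Phi(\xi)+\bn(\xi)\nu
\]
defines $C^2$ coordinates $(\xi,\nu)$ on $\{|x|<9.5,\ |y-g(x)|<1\}$, and $\Phi(\xi(q))$ is the point of the graph nearest to $q$. Since $(0,\nu)-\bn(\xi)\nu$ is tangent to the graph and has length at most $C\eps|\nu|$,
\begin{equation}\label{e:coord}
|x-\xi|\le C\eps|\nu|,\qquad|y-g(x)-\nu|\le C\mu|\nu|^2.
\end{equation}
The map $\xi$, and the projections onto planes close to $\pi_0$, are homotopic to $x$. By the constancy theorem they also push $T$ to $Q$ times the target, away from the image of the boundary. Thus the slice $\langle T,\xi,t\rangle$ is, for a.e.\ $t$, a sum of Dirac masses whose integer weights add up to $Q$. The \emph{barycenter} of $T$ relative to $g$ is the normal vector
\[
\bb_g(t)=\tfrac1Q\langle T,\xi,t\rangle\big(q-\Phi(t)\big).
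\]

\begin{proposition}[Approximation]\label{p:approx}
Under Assumption \ref{a:loc} there are $f:B_6\to\Iq(\R^n)$ and a Borel set $K\subset B_6$ as follows. If $N_i=\bn f_i$ and $F_i=\Phi+N_i$, then $T=\bT_F$ on $\xi^{-1}(K)$, and
\begin{gather*}
|f|\le Ch,\qquad\Lip(f)\le Ch^\beta,\qquad\int_{B_6}|Df|^2\le Ch^2,\\
|B_6\setminus K|+\|T\|(\xi^{-1}(B_6\setminus K))\le Ch^{2+\beta}.
\end{gather*}
\end{proposition}

\begin{proposition}[Centering]\label{p:center}
Under Assumption \ref{a:loc}, let $g$ be a solution. There is $g^*:B_3\to\R^n$ with
\[
\|g^*-g\|_{C^1}\le Ch,\qquad\|g^*-g\|_{C^{3,\kappa}}\le Ch^\beta,
\]
and with the following property. Suppose that $\|D\phi\|_{C^2(B_{10})}\le\eps$, that $|\phi-g|\le\Lambda h$ on $B_{10}$, and that $h$ is small in terms of $\Lambda$. Then there is a function $\mathfrak r\ge0$ such that
\begin{equation}\label{e:center}
|\bb_\phi-(0,g^*-\phi)|\le\tfrac12|\bb_\phi|+\mathfrak r\ \text{ a.e.\ on }B_1,\qquad\int_{B_1}\mathfrak r\le C(\Lambda)(\mu+h^\beta)h^2.
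\end{equation}
\end{proposition}

\begin{proposition}[Unique continuation]\label{p:uc}
For every $\delta>0$ there is $\eps_1>0$ with the following property. Let Assumption \ref{a:loc} hold with $\eps\le\eps_1$, and let $g$ be a solution. Suppose that
\[
\int_{D\times\R^n}|y-\phi(x)|^2\,d\|T\|\le\eps_1h^2
\]
for some disc $D\subset B_5$ of radius $10^{-3}$ and some $1$-Lipschitz $\phi:D\to\R^n$. Then there is a solution $\tilde g$ with $\|D\tilde g\|_{C^{2,\eps_0}(B_1)}\le1$ which fits $T$ within $\delta h$ over $B_1$.
\end{proposition}

The constants $C$ in these propositions, and in Sections \ref{s:approx}--\ref{s:uc} where they are proved, are geometric.

\subsection{The stopping scale}
We return to the current of Assumption \ref{a:ind}. In the rest of this section and from Section \ref{s:cm} on, constants may depend on $T$, but not on points or radii. Fix a small $r_1>0$. For $0<|x|<r_1$ and $0<s\le|x|/100$, let $T^{x,s}$ be the part of $T$ over $B_{10s}(x)$, translated by $-(x,u(x))$ and dilated by $1/s$. Graphs and $\sH$ are transported accordingly. Set
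\begin{equation}\label{e:h}
h(x,s)=|x|^\sigma\Big(\frac s{|x|}\Big)^p,\qquad\text{so that}\qquad h(x,s)^\beta=|x|^{\gamma_1}\Big(\frac s{|x|}\Big)^4.
\end{equation}

\begin{definition}[Stopping rule]
A \emph{model} at $(x,s)$ is a solution $g$ with $\|Dg\|_{C^{2,\eps_0}(B_{10})}\le1$ which fits $T^{x,s}$ within $h(x,s)$ over $B_{10}$. The pair $(x,s)$ is \emph{good} if it has a model, and \emph{bad} otherwise. We set
\[
\ell(x)=\sup\Big(\{0\}\cup\big\{2s-\tfrac1{100}\dist(x,x'):(x',s)\text{ is bad}\big\}\Big),
\]
and $\bh(x)=h(x,\ell(x))$, $\bh(0)=0$, $\Gamma=\{\ell=0\}$.
\end{definition}

The function $\ell$ is $\frac1{100}$-Lipschitz. All statements below refer to a neighborhood of the vertex much smaller than $B_{r_1}$.

\begin{proposition}\label{p:scale}
If $r_1$ is small enough, the following holds.
\begin{itemize}
\item[(i)] If $\ell(x)\le s\le|x|/100$ and $s>0$, then $(x,s)$ is good. Each of its models, viewed on $B_{10s}(x)$, satisfies
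\begin{equation}\label{e:model}
|D^jg|\le C|x|^{1+\gamma_1-j}\quad(j=1,2,3),\qquad[D^3g]_\kappa\le C|x|^{\gamma_1-2-\kappa}.
\end{equation}
\item[(ii)] If $\ell(x)>0$, there is a radius $s=s(x)\ge\ell(x)/4$ with $s\,h(x,s)\le C|x|^a$ and with the following property. For every disc $D\subset B_s(x)$ of radius $s/20$ and every $1$-Lipschitz $\phi$,
\begin{equation}\label{e:lower}
\int_{D\times\R^n}|y-\phi|^2\,d\|T\|\ge c\,s^4h(x,s)^2.
\end{equation}
\end{itemize}
In particular $\ell\bh\le C|x|^a$. Since $a>1+\sigma$, both $\ell(x)$ and $s(x)$ are $o(|x|)$.
\end{proposition}

\subsection{Gluing}
By Vitali's lemma there are points $x_L\notin\Gamma$ such that, with $\ell_L=\ell(x_L)$ and $B_L=B_{\ell_L}(x_L)$, the discs $\frac1{10}B_L$ are disjoint and the discs $\frac12B_L$ cover $\{\ell>0\}$. On $10B_L$ the function $\ell$ is comparable to $\ell_L$, and $\bh$ is comparable to $h_L:=\bh(x_L)$. Hence $10B_L$ meets a bounded number of the discs $10B_{L'}$, all of comparable size. Let $\theta_L\in C_c^\infty(B_L)$ be a partition of unity on $\{\ell>0\}$ with $|D^j\theta_L|\le C\ell_L^{-j}$ for $j\le4$.

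Choose a model $g_L$ at $(x_L,\ell_L)$. By \eqref{e:model}, it satisfies Assumption \ref{a:loc} with
\begin{equation}\label{e:mu}
\eps\le C|x_L|^{\gamma_1},\qquad\mu+h_L^\beta\le C|x_L|^{\gamma_1-1}\ell_L.
\end{equation}
Let $g_L^*$ be given by Proposition \ref{p:center}, and view both maps in the original coordinates. If $x\in\Gamma\setminus\{0\}$, there are models at all small scales, so $\spt(T)$ has exactly one point $(x,y_x)$ over $x$.

\begin{definition}[Center manifold]
We set $\phii=\sum_L\theta_Lg_L^*$ on $\{\ell>0\}$, $\phii(x)=y_x$ on $\Gamma\setminus\{0\}$, and $\phii(0)=0$. The \emph{center manifold} is $\cM=\gr(\phii)$, and $\Phii(x)=(x,\phii(x))$.
\end{definition}

\begin{theorem}\label{t:cm}
The map $\phii$ has the following properties.
\begin{itemize}
\item[(i)] $|y-\phii(x)|\le C\ell(x)\bh(x)\le C|x|^a$ for every $(x,y)\in\spt(T)$.
\item[(ii)] $\phii=O_3(|x|^{1+\gamma_1})$.
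\item[(iii)] After rescaling, $\phii$ fits $T^{x_L,\ell_L}$ within $Ch_L$ over $B_{10}$.
\item[(iv)] $\int_{B_L}|\bb_{\phii}|\le C|x_L|^{\gamma_1-1}\ell_L^4h_L^2$.
\end{itemize}
\end{theorem}

By (i) and (Hor), $|\phii-u|\le C|x|^a$. So the sheets of $\cM$ are at least $3c_s|x|^b$ apart near the origin. Together with (ii), this shows that a point $q$ at vertical distance less than $c_s|x|^b/10$ from a sheet has a unique nearest point $\bP(q)$ in $\cM$. It is $\Phii(\xi(q))$, where $\xi$ is the normal coordinate of that sheet.

\subsection{The normal approximation}

\begin{theorem}\label{t:normal}
Near the vertex there is a Lipschitz $Q$-valued map $N$, with $N_i(x)$ orthogonal to $\cM$ at $\Phii(x)$, such that $|N|\le C\ell\bh$ and the pointwise Lipschitz constant of $N$ is at most $C\bh^\beta$. Let $F_i=\Phii+N_i$ and define the measures
\[
\mathfrak e_0(A)=\|T-\bT_F\|\big(\bP^{-1}(\Phii(A))\big),\qquad\mathfrak e(A)=\mathfrak e_0(A)+\int_A|x|^{-1}|\etaa\circ N|.
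\]
Then $\mathfrak e(\Gamma)=0$ and, for every $L$,
\begin{equation}\label{e:errors}
\mathfrak e_0(B_L)\le C\ell_L^2h_L^{2+\beta},\qquad\mathfrak e(B_L)\le C|x_L|^{\gamma_1-2}\ell_L^4h_L^2.
\end{equation}
\end{theorem}

Theorem \ref{t:main} will follow by comparing \eqref{e:errors} with \eqref{e:lower}.

\section{Lipschitz approximation over a curved graph}\label{s:approx}

In this section we prove Proposition \ref{p:approx}. The point is that the excess relative to $g$ can be large only on discs so small that the graph of $g$ looks flat there.

Write $\vec\tau=\vec\tau_g\circ\xi$ and, for $A\subset B_9$,
\[
\be(A)=\int_{\xi^{-1}(A)}|\vec T-\vec\tau|^2\,d\|T\|.
\]
By \eqref{e:mass} and \eqref{e:coord}, $\be(B_9)\le Ch^2$. The proof of \eqref{e:mass}, with $\xi$ in place of $x$, gives
\begin{equation}\label{e:mass2}
\|T\|(\xi^{-1}(A))\le C|A|+C\be(A).
\end{equation}

\medskip
{\bf Step 1: the set of large tilt.} Let $\cZ=\xi^{-1}(B_8)\cap\{|\vec T-\vec\tau|>C_1h^{\beta_0}\}$, for a large geometric $C_1$. We claim that
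\begin{equation}\label{e:Z}
\|T\|(\cZ)\le Ch^{2+\beta_0}.
\end{equation}
Call $t\in B_8$ \emph{marked} if $\be(B_s(t))>hs^2$ for some $s\le1$, and let $s_t$ be the supremum of these radii. Then, writing $s=s_t$,
\[
s\le Ch^{1/2},\qquad\be(B_s(t))\ge hs^2,\qquad\be(B_{80s}(t))\le h(80s)^2.
\]
We have $\bB_s(q)\cap\spt(T)\subset\xi^{-1}(B_{2s}(\xi(q)))$ and $h^{2\beta_0}\ge h$. By differentiation of measures, $\xi(q)$ is therefore marked for $\|T\|$-a.e.\ $q\in\cZ$.

Fix a marked $t$, and let $s=s_t$ and $\pi=\tau_g(t)$. Since $|\bp_\pi\bn(\xi)|\le C\eps|\xi-t|$, on $\spt(T)\cap\xi^{-1}(B_9)$ we have
\[
\tfrac12|\xi(q)-t|\le|\bp_\pi(q-\Phi(t))|\le2|\xi(q)-t|.
\]
So on this set
\[
\xi^{-1}(B_{5s}(t))\subset\bC_{10s}(\Phi(t),\pi),\qquad\bC_{40s}(\Phi(t),\pi)\subset\xi^{-1}(B_{80s}(t)).
\]
In the larger cylinder $|\vec\tau-\vec\pi|\le Cs\le Ch^{1/2}$, and the mass is at most $Cs^2$ by \eqref{e:mass2}. Thus Theorem \ref{t:strong} applies with $r=10s$ and $E=Ch$. If $C_1$ is large, \eqref{e:strong} gives
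\[
\|T\|\big(\cZ\cap\xi^{-1}(B_{5s}(t))\big)\le Ch^{1+\beta_0}s^2\le Ch^{\beta_0}\be(B_s(t)).
\]
By Vitali's lemma there are disjoint discs $B_{s_t}(t)$ whose fivefold enlargements cover the marked points. Summing over them proves \eqref{e:Z}.

\medskip
{\bf Step 2: truncation.} Let $\be'=\xi_\sharp(\|T\|\res\cZ)$ and let $A\subset B_8$. We have $\be(A)\le Ch^{2\beta_0}\|T\|(\xi^{-1}(A))+4\be'(A)$, so \eqref{e:mass2} improves to
\begin{equation}\label{e:mass3}
\|T\|(\xi^{-1}(A))\le C|A|+C\be'(A).
\end{equation}
Let $S$ be the image of $T$ under $(\xi,\nu)$. Along $\spt(T)$, the differential of this map sends $\vec\tau$ to a plane within $Ch$ of $\vec\pi_0$. Since $\be_S(A)=\frac12\int_{A\times\R^n}|\vec S-\vec\pi_0|^2\,d\|S\|$, we obtain
\[
\be_S(A)\le C\be(A)+Ch^2\|T\|(\xi^{-1}(A))\le Ch^{2\beta_0}|A|+C\be'(A),
\]
and also $\be_S(B_8)\le Ch^2$.

Apply Theorem \ref{t:trunc} with $\delta=h^{\beta_0/2}$. It gives $f$ with $\Lip(f)\le Ch^{\beta_0/4}$. On $B_6\setminus K$ the maximal function of $\be'$ is at least $c\delta$. By the weak $L^1$ inequality and \eqref{e:Z},
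\[
|B_6\setminus K|\le C\delta^{-1}h^{2+\beta_0}\le Ch^{2+\beta}.
\]
The mass over this set is then bounded by \eqref{e:mass3}. Moreover $\int_K|Df|^2\le C\be_S(B_8)\le Ch^2$, and the integral over $B_6\setminus K$ is smaller still. Finally we retract the values of $f$ onto a ball of radius $Ch$, which changes nothing a.e.\ on $K$.\qed

\section{First variations and centering}\label{s:center}

\subsection{First variations}
Let $g$ be a solution as in Assumption \ref{a:loc}. Take $f,N,F,K$ from Proposition \ref{p:approx}, and set
\[
\bar f=\etaa\circ f,\qquad\bar N=\etaa\circ N=\bn\bar f,\qquad\cE=(\mu+h^\beta)h^2.
\]
We have $|N|+|DN|\le Ch^\beta$ and $\int|N|^2+|DN|^2\le Ch^2$.

For a $(2+n)\times2$ matrix $M$ of rank two, let $\sA(M)=\sqrt{\det M^TM}$ and $\sK(q,M)=\sA(M)\sH(q,\operatorname{Im}M)$. Note that $\sK(q,M)\perp\operatorname{Im}M$. By \eqref{e:H} and the area formula,
\begin{equation}\label{e:var}
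\Big|\int_{B_6}\sum_iD\sA(DF_i):D(X\circ F_i)+\sK(F_i,DF_i)\cdot X\circ F_i\Big|\le Ch^{2+\beta}\|X\|_{C^1}
\end{equation}
for every field $X$ which is supported over a compact subset of $B_6$ in the coordinate $\xi$.

Put $\sA_k=D^k\sA(D\Phi)$, $\sK_0=\sK(\Phi,D\Phi)$ and $\sK_1=D_M\sK(\Phi,D\Phi)$. The equation for $g$ reads
\begin{equation}\label{e:sol}
\int\sA_1:DV+\sK_0\cdot V=0\qquad\text{for all Lipschitz $V$ with compact support.}
\end{equation}
We shall use the expansions
\begin{align}
D\sA(DF_i)&=\sA_1+\sA_2[DN_i]+\tfrac12\sA_3[DN_i,DN_i]+O(|DN|^3),\label{e:expA}\\
\sK(F_i,DF_i)&=\sK_0+\sK_1[DN_i]+O(\mu|N|)+O(\mu|DN|^2).\label{e:expK}
\end{align}
The second one uses only the Lipschitz continuity of $\sH$ in the position.

\begin{lemma}\label{l:average}
There are a function $R$ with $|R|\le C\mu h$ and a bilinear form
\[
\sB(v,\zeta)=\int_{B_6}Dv:D\zeta+\mathscr C\big[(v,Dv),(\zeta,D\zeta)\big],\qquad\|\mathscr C\|_{C^1}\le C\eps,
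\]
such that $|\sB(\bar f,\zeta)-\int R\cdot\zeta|\le C\cE\|\zeta\|_{C^1}$ for all $\zeta\in C^1(\overline{B_6};\R^n)$ vanishing on $\partial B_6$.
\end{lemma}

\begin{proof}
By a cutoff we may assume that $\zeta$ has compact support. Let $V=\bn\zeta$ and use \eqref{e:var} with $X=V\circ\xi$, so that $X\circ F_i=V$. Insert \eqref{e:expA} and \eqref{e:expK}.

The terms of order zero vanish by \eqref{e:sol}. The linear terms add up to $Q$ times
\[
\sB(\bar f,\zeta):=\int\sA_2[D(\bn\bar f),D(\bn\zeta)]+\sK_1[D(\bn\bar f)]\cdot\bn\zeta.
\]
This form has the stated structure, because $\|Dg\|_{C^2}+\|\sH\|\le2\eps$ and for $g=0$, $\sH=0$ it is the Dirichlet form. The term $O(\mu|N|)$ defines $R$. The other two remainders contribute at most $C\cE\|\zeta\|_{C^1}$.

It remains to bound $\sA_3[DN_i,DN_i,DV]$. The reflection across the tangent plane preserves $\sA$ and fixes $D\Phi$. Hence $\sA_3$ vanishes on any three matrices with normal columns. Since $N_i$ and $V$ are normal fields, the tangential parts of $DN_i$ and $DV$ are at most $C\mu|N|$ and $C\mu|\zeta|$. So this term is at most $C\mu(|N|+|DN|)^2\|\zeta\|_{C^1}$.
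\end{proof}

\subsection{Proof of Proposition \ref{p:center}}

{\bf Step 1: definition of $g^*$.} The form $\sB$ and its adjoint are small $C^1$ perturbations of the Dirichlet form. So the Lax--Milgram lemma and the $W^{2,8}$ estimates apply to both. Let $v\in\bar f+W^{1,2}_0(B_6)$ solve $\sB(v,\zeta)=\int R\cdot\zeta$ for all $\zeta\in W^{1,2}_0$. Then $\|v\|_{W^{1,2}}\le Ch$, and we claim that
\begin{equation}\label{e:v}
\|v\|_{C^{1,3/4}(B_5)}\le Ch,\qquad\|\bar f-v\|_{L^1(B_6)}\le C\cE.
\end{equation}
The first bound is the interior $W^{2,8}$ estimate. For the second, given $k$ with $|k|\le1$, let $\zeta\in W^{1,2}_0$ solve the adjoint problem $\sB(\,\cdot\,,\zeta)=\int k\cdot(\,\cdot\,)$. Then $\|\zeta\|_{C^1}\le C$, and Lemma \ref{l:average} gives $\int k\cdot(\bar f-v)=\sB(\bar f-v,\zeta)\le C\cE$.

On $B_4$ define $v^*(t)=v\big(\xi(t,g(t)+v(t))\big)$. Then
\[
\|v^*\|_{C^{1,3/4}}\le Ch,\qquad|v^*-v|\le Ch^2.
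\]
Let $g^*-g$ be the convolution of $v^*$ with a radial mollifier at scale $h^{2/3}$. Then $\|g^*-g\|_{C^1}\le Ch$. Since $\kappa\le\frac18$ and $\beta\le\frac1{12}$, we also have
\begin{equation}\label{e:moll}
\|g^*-g\|_{C^{3,\kappa}}\le Ch^{1-\frac23(\frac54+\kappa)}\le Ch^\beta,\qquad|g^*-g-v^*|\le Ch^{1+\frac23\cdot\frac74}\le C\cE.
\end{equation}

\medskip
{\bf Step 2: changing the fibers.} Let $\phi$ be as in the statement; constants may now depend on $\Lambda$. By interpolation $|D\phi-Dg|\le Ch^{1/2}$. Let $\tilde\Phi$ and $\tilde\xi$ be the maps associated with $\phi$. The map $\chi=\xi\circ\tilde\Phi$ is $C^1$-close to the identity.

For $q\in\spt(T)\cap\bC_4$, the segment from $\tilde\Phi(\tilde\xi(q))$ to $q$ has length at most $Ch$. At each of its points it makes an angle at most $Ch^{1/2}$ with $\ker D\xi$. Hence
\begin{equation}\label{e:fibers}
|\xi-\chi\circ\tilde\xi|\le Ch^{3/2}\qquad\text{on }\spt(T)\cap\bC_4.
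\end{equation}
Consider $\psi(q)=y-g(x)$ and its averages over the two families of slices,
\[
\psi_0(t)=\tfrac1Q\langle T,\xi,t\rangle(\psi),\qquad\psi_1(t)=\tfrac1Q\langle T,\tilde\xi,t\rangle(\psi).
\]
Let $\zeta\in C^1_c(B_2;\R^n)$ with $|\zeta|\le1$, and let $\varpi=\zeta\,dt^1\wedge dt^2$. This form is closed. The linear homotopy between $\xi$ and $\chi\circ\tilde\xi$ therefore gives $\xi^*\varpi-(\chi\circ\tilde\xi)^*\varpi=d\varpi'$, with $|\varpi'|\le Ch^{3/2}$ on $\spt(T)$ by \eqref{e:fibers}. The restriction of $d\psi$ to the tangent plane of $T$ has norm at most $C|\vec T-\vec\tau_g(x)|$. Using $\partial T=0$ and the Cauchy--Schwarz inequality,
\[
Q\int\zeta\cdot(\psi_0-\psi_1\circ\chi^{-1})=T(\psi\cdot d\varpi')=-T(d\psi\wedge\varpi')\le Ch^{5/2}.
\]
Write $\approx$ for equality up to a function whose $L^1(B_1)$ norm is at most $C\cE$. We have shown that $\psi_1\approx\psi_0\circ\chi$. By \eqref{e:coord}, Proposition \ref{p:approx} and \eqref{e:v},
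\[
\psi_0\circ\chi\approx\bar f\circ\chi\approx v\circ\chi.
\]

\medskip
{\bf Step 3: conclusion.} Write $\bb=\bb_\phi$. Expand $\psi$ to first order at $\tilde\Phi(t)$. On the slice the remainder is at most $C\mu h^2$, and the masses of the slices have bounded integral. So $\psi_1\approx\phi-g+\bb''-Dg\,\bb'$, and by Step 2
\[
\bb''-Dg\,\bb'\approx v\circ\chi+g-\phi.
\]
The maps $v\circ\chi$ and $v^*$ are the values of $v\circ\xi$ at $(t,\phi)$ and at $(t,g+v)$. Thus
\[
|v\circ\chi-v^*|\le Ch|\phi-g-v|\le Ch|\phi-g-v^*|+Ch^3.
\]
Together with \eqref{e:moll}, this gives
\[
|\bb''-Dg\,\bb'-(g^*-\phi)|\le Ch|g^*-\phi|+\mathfrak r_0,\qquad\int_{B_1}\mathfrak r_0\le C\cE.
\]
For small $h$ we infer first that $|g^*-\phi|\le4|\bb|+2\mathfrak r_0$. Since $\bb$ is normal to the graph of $\phi$, we have $|\bb'|\le\eps|\bb|$. Therefore $|\bb-(0,g^*-\phi)|\le(2\eps+Ch)|\bb|+2\mathfrak r_0$, which proves \eqref{e:center}.\qed

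\section{Unique continuation}\label{s:uc}

\subsection{Two lemmas on solutions}
Both lemmas have counterparts for minimal graphs in \cite{BDF}.

\begin{lemma}\label{l:solve}
Let $B=B_r$ with $1\le r\le20$, and let $\|\sH\|\le\eps$ with $\eps$ small.
\begin{itemize}
\item[(i)] There is a solution $\tilde g$ on $B$ with $\|\tilde g\|_{C^{2,\eps_0}}\le C\eps$.
\item[(ii)] If $g$ is a solution with $\|Dg\|_{C^{1,\eps_0}(B)}\le\eps$ and $v$ is harmonic with $\|v\|_{C^{2,\eps_0}(B)}\le\eps$, then there is a solution $\tilde g$ with $\|\tilde g-g-v\|_{C^{2,\eps_0}}\le C\eps\|v\|_{C^{2,\eps_0}}$.
\end{itemize}
In both cases $\|D\tilde g\|_{C^{2,\eps_0}(B_{4r/5})}\le C\eps$.
\end{lemma}

\begin{proof}
Let $(G^{jk})$ be the inverse of $I+Dg^TDg$. The system is $G^{jk}\partial_{jk}g=\sH''-Dg\,\sH'$, which we write as $\Delta g=\mathscr R(g)$. On the set $\{\|Dg\|_{C^{1,\eps_0}}\le C\eps\}$ the map $\mathscr R:C^{2,\eps_0}\to C^{0,\eps_0}$ is $C\eps$-Lipschitz, and $\|\mathscr R(0)\|\le C\eps$. By the contraction principle we can solve, with zero boundary values, $\Delta k=\mathscr R(k)$ in case (i) and $\Delta k=\mathscr R(g+v+k)-\mathscr R(g)$ in case (ii). Set $\tilde g=k$ and $\tilde g=g+v+k$ respectively. The last claim is the interior Schauder estimate.
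\end{proof}

\begin{lemma}\label{l:height}
Let $T$ satisfy \eqref{e:H} in $\bC_3$ with $\|\sH\|\le\eps$. Let $g$ be a solution on $B_4$ with $\|Dg\|_{C^2}\le\eps$, and suppose that $|y-g(x)|\le\eps$ on $\spt(T)\cap\bC_3$. Let $\rho$ be the distance from the graph of $g$. Let $P$ and $\Pi$ be the projections onto the tangent planes of $T$ at $q$ and of the graph at $\Phi(\xi(q))$. If $\eps$ is small, then
\[
\sup_{\spt(T)\cap\bC_1}\rho^2+\int_{\bC_1}|P-\Pi|^2\,d\|T\|\le C\int_{\bC_2}\rho^2\,d\|T\|.
\]
\end{lemma}

\begin{proof}
Set $\Delta_Tk=\tr(PD^2k)+\sH(q,P)\cdot\nabla k$. By \eqref{e:H}, $\int\nabla_T\theta\cdot\nabla_Tk\,d\|T\|=-\int\theta\,\Delta_Tk\,d\|T\|$ for Lipschitz $\theta$ with compact support.

Let $V=q-\Phi(\xi)=\frac12\nabla\rho^2$, and let $A_V$ be the shape operator of the graph in the direction $V$. Its trace is $\sH(\Phi(\xi),\Pi)\cdot V$, and
\[
DV=I-(I-A_V)^{-1}\Pi=(I-\Pi)-A_V\Pi+O(\rho^2).
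\]
With $\mathsf t^2=\tr(P(I-\Pi))=\frac12|P-\Pi|^2$ we find
\[
\tfrac12\Delta_T\rho^2=\mathsf t^2+\big(\sH(q,P)-\sH(\Phi(\xi),\Pi)\big)\cdot V+O(\rho\,\mathsf t+\rho^2)\ge\tfrac12\mathsf t^2-C\rho^2.
\]
Also $|\nabla_T\rho^2|\le2\rho\,\mathsf t$. Testing with the square of a cutoff function bounds $\int_{\bC_1}\mathsf t^2\,d\|T\|$ as claimed.

Next let $q_0\in\spt(T)\cap\bC_1$, $r\le1$ and $I(r)=r^{-2}\int_{\bB_r(q_0)}\rho^2\,d\|T\|$. The weighted monotonicity identity \cite[\S18]{Sim} gives, in the sense of distributions,
\[
I'(r)\ge r^{-3}\int_{\bB_r(q_0)}\Big[\tfrac12\big(r^2-|q-q_0|^2\big)\Delta_T\rho^2+\rho^2\,(q-q_0)\cdot\sH\Big]d\|T\|\ge-CI(r).
\]
The density of $T$ at $q_0$ is at least $1$, so $\rho(q_0)^2\le CI(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:uc}}
Suppose that the proposition fails for some $\delta$. Take a sequence of counterexamples with $\eps_1\to0$. We omit the index, and we pass to subsequences freely. Let $f,N,F,K$ be given by Proposition \ref{p:approx}.

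\medskip
{\bf Step 1: outer and inner variations.} We claim that, for fixed $\theta\in C_c^\infty(B_6)$ and $Y\in C_c^\infty(B_6;\R^2)$,
\begin{gather}
\int\sum_iDf_i:D(\theta f_i)=o(h^2),\label{e:outer}\\
\int\sum_i\Big(\tfrac12|Df_i|^2\dv Y-Df_i^TDf_i:DY\Big)=o(h^2).\label{e:inner}
\end{gather}
Note that $DN_i=(0,Df_i)+O(\eps(|f|+|Df|))$. Moreover, for small matrices $S$ and $W$, the area of the block matrix with rows $I+S$ and $W$ is
\begin{equation}\label{e:flat}
\det(I+S)\Big(1+\tfrac12|W(I+S)^{-1}|^2+O(|W|^4)\Big).
\end{equation}

For \eqref{e:outer}, use \eqref{e:var} with $X=\theta(\xi)\bn(\xi)\nu$, so that $X\circ F_i=\theta N_i$. The linear terms vanish by \eqref{e:sol} with $V=\theta\bar N$. What is left is $\int\sum_i\sA_2[DN_i,D(\theta N_i)]=o(h^2)$, and \eqref{e:flat} gives \eqref{e:outer}.

For \eqref{e:inner}, take $X=(D\Phi\,Y)\circ\xi$. Since $\sK(F_i,DF_i)\perp DF_i\,Y$,
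\[
\sK(F_i,DF_i)\cdot D\Phi\,Y=-\sK(F_i,DF_i)\cdot DN_i\,Y=-\sK_0\cdot DN_i\,Y+O\big(\mu(|N|+|DN|)^2\big).
\]
The terms of order zero and one in \eqref{e:var} thus add up to $Q$ times
\begin{equation}\label{e:linear}
\int\sA_1:D(D\Phi\,Y)+\int\sA_2[D\bar N,D(D\Phi\,Y)]-\sK_0\cdot D\bar N\,Y.
\end{equation}
Area is invariant under reparametrization. So $\int D\sA(D\Phi_t):D(D\Phi_t\,Y)=0$ for $\Phi_t=\Phi+tV$, with $V$ smooth and $t$ small. At $t=0$ this says that the first integral in \eqref{e:linear} vanishes. Differentiating at $t=0$ and using \eqref{e:sol} shows that the second vanishes with $V$ in place of $\bar N$, and then by density for $\bar N$ itself. What is left is $\int\sum_i\frac12\sA_3[DN_i,DN_i,D(D\Phi\,Y)]=o(h^2)$, and \eqref{e:flat} gives \eqref{e:inner}.

\medskip
{\bf Step 2: the limit measures.} The maps $\bar f/h$ converge weakly in $W^{1,2}(B_6)$ and strongly in $L^2$ to some $v$. By Lemma \ref{l:average}, $v$ is harmonic. Put $k_i=f_i/h-v$, and let $U$ and $E$ be the weak limits, as measures, of $\sum_i|k_i|^2$ and $\sum_iDk_i^TDk_i$. Expanding the squares,
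\[
U=\lim h^{-2}\sum_i|f_i|^2-Q|v|^2,\qquad E=\lim h^{-2}\sum_iDf_i^TDf_i-Q\,Dv^TDv.
\]
A harmonic map satisfies \eqref{e:outer} and \eqref{e:inner} with zero right hand side. Hence
\begin{equation}\label{e:limit}
\Delta U=2\tr E,\qquad\dv\big(E-\tfrac12(\tr E)I\big)=0,\qquad\begin{pmatrix}U&\frac12DU\\ \frac12DU^T&E\end{pmatrix}\ge0.
\end{equation}
The last matrix is nonnegative because it is the limit of sums of Gram matrices.

\medskip
{\bf Step 3: $U$ vanishes.} We may assume that the discs $D$ converge. Let $D'$ be the disc concentric with the limit and of half its radius. For $t\in D'$ the points $F_i(t)=(x_i,y_i)$ lie over $D$, on one normal plane. So $|x_i-x_j|\le\frac12|y_i-y_j|$, and since $\phi$ is $1$-Lipschitz,
\[
|f_i-f_j|\le C|y_i-y_j|\le C|y_i-\phi(x_i)|+C|y_j-\phi(x_j)|.
\]
We integrate this on $D'\cap K$ and use $|f|\le Ch$ on the rest. The hypothesis gives $\int_{D'}\sum_i|f_i-\bar f|^2=o(h^2)$. Therefore $U=0$ on $D'$, and then $E=0$ on $D'$ by \eqref{e:limit}.

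The second equation in \eqref{e:limit} says that $E_{11}-E_{22}-2iE_{12}$ is holomorphic. It vanishes on $D'$, hence on $B_6$. So $E=\frac14(\Delta U)I$. The inequality in \eqref{e:limit} now shows that every mollification $U_t$ of $U$ satisfies
\[
|DU_t|^2\le U_t\,\Delta U_t.
\]
Thus $\log(U_t+c)$ is subharmonic for all $c>0$. Its decreasing limit $\log U_t$ is either subharmonic or identically $-\infty$. For small $t$ it equals $-\infty$ on an open set, so $U_t\equiv0$. We conclude that $U=0$, that is,
\begin{equation}\label{e:collapse}
\int_{B_5}\sum_i|f_i-hv|^2=o(h^2).
\end{equation}

\medskip
{\bf Step 4: a better solution.} Lemma \ref{l:solve}(ii), on $B_5$, gives solutions $\tilde g$ with $\|\tilde g-g-hv\|_{C^2}=o(h)$ and $\|D\tilde g\|_{C^{2,\eps_0}(B_4)}\to0$. By \eqref{e:coord}, at the point $(x,y)=F_i(t)$ of $\bC_3$ we have $|y-\tilde g(x)|\le|f_i(t)-hv(t)|+o(h)$. The part of $T$ outside $\xi^{-1}(K)$ has vanishing mass and lies within $Ch$ of the graph of $\tilde g$. So \eqref{e:collapse} gives $\int_{\bC_2}|y-\tilde g(x)|^2\,d\|T\|=o(h^2)$.

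Lemma \ref{l:height}, applied to $\tilde g$, yields $|y-\tilde g(x)|=o(h)$ on $\spt(T)\cap\bC_1$ and $\int_{\bC_1}|P-\Pi|^2\,d\|T\|=o(h^2)$. On $\xi^{-1}(K)$ the oriented planes $\vec T$ and $\vec\tau_{\tilde g}(x)$ are close, so there $|\vec T-\vec\tau_{\tilde g}(x)|\le C|P-\Pi|+C\rho$. The rest of $T$ has mass $o(h^2)$. Hence $\tilde g$ fits $T$ within $o(h)$ over $B_1$, a contradiction.\qed

\section{Center manifold construction}\label{s:cm}

We use repeatedly the following remark. Suppose that two maps on a disc of radius comparable to $1$ differ by at most $Ch$ and have gradients bounded in $C^{2,\eps_0}$. Since $(\eps_0-\kappa)/(3+\eps_0)\ge\beta$, interpolation gives
\begin{equation}\label{e:interp}
\text{their difference is at most $Ch^\beta$ in }C^{3,\kappa}.
\end{equation}
This applies to any two models of comparable scales, on a disc of comparable size where both are defined, because both are close to $\spt(T)$.

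\subsection{Proof of Proposition \ref{p:scale}}

{\bf Step 1: large radii are good.} Let $10^{-4}|x|\le s\le|x|/100$. By the monotonicity formula $\|T\|(\bB_{2|x|}(0))\le C|x|^2$. Combining this with \eqref{e:adm}, (Hor) and (Dec), we see that the zero function fits $T^{x,s}$ within $C|x|^{2\sigma}$. Lemma \ref{l:solve}(i), on $B_{20}$, gives a solution whose $C^{3,\eps_0}(B_{10})$ norm is at most $C|x|$. It also fits $T^{x,s}$ within $C|x|^{2\sigma}$, and this is less than $h(x,s)$ if $r_1$ is small. So every bad pair has $s<10^{-4}|x|$.

\medskip
{\bf Step 2: proof of (i).} If $s'\ge s\ge\ell(x)$ and $s>0$, then $(x,s')$ is good, because otherwise $\ell(x)\ge2s'>s$. Choose models at the radii $s,2s,\dots,2^ks$, where $2^ks\in\,]|x|/200,|x|/100]$. By \eqref{e:interp} and \eqref{e:h}, the derivatives of order $j\in\{1,2,3,3+\kappa\}$ of the models at radii $s'$ and $2s'$ differ on $B_{10s}(x)$ by at most
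\[
C(s')^{1-j}|x|^{\gamma_1}\Big(\frac{s'}{|x|}\Big)^4=C|x|^{1+\gamma_1-j}\Big(\frac{s'}{|x|}\Big)^{5-j}.
\]
Here order $3+\kappa$ stands for the H\"older seminorm of the third derivatives. By Step 1 the last model can be compared in the same way with the constant $u(x)$. Summing the geometric series gives \eqref{e:model}.

\medskip
{\bf Step 3: proof of (ii).} Let $\ell(x)>0$. Choose a bad pair $(x',s)$ with $2s-\frac1{100}\dist(x,x')>\ell(x)/2$. Then
\[
\dist(x,x')<200s,\qquad\ell(x)<4s,\qquad\ell(x')\le\ell(x)+\tfrac1{100}\dist(x,x')<4s.
\]
By Step 1, $|x|$ and $|x'|$ are comparable and $50s<|x'|/100$. By (i) there is a model at $(x',50s)$, and it satisfies Assumption \ref{a:loc} with $\eps\le Cr_1^{\gamma_1}$.

Let $\eps_1$ be given by Proposition \ref{p:uc} for $\delta=50^{-p-1}$, and take $r_1$ so small that $\eps\le\eps_1$. A disc $D\subset B_s(x)$ of radius $s/20$ becomes, after rescaling, a disc of radius $10^{-3}$ inside $B_5$. Suppose that
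\[
\int_{D\times\R^n}|y-\phi|^2\,d\|T\|\le\eps_1(50s)^4h(x',50s)^2.
\]
Then the solution $\tilde g$ of Proposition \ref{p:uc}, dilated by $50$, fits $T^{x',s}$ within $50\delta\,h(x',50s)=h(x',s)$. It is therefore a model at $(x',s)$, which is impossible. This proves \eqref{e:lower}.

Finally take $\phi=u$. By (Hor) and \eqref{e:mass}, the left hand side of \eqref{e:lower} is at most $C|x|^{2a}s^2$. Hence $s\,h(x,s)\le C|x|^a$.\qed

\subsection{Proof of Theorem \ref{t:cm}}

{\bf Proof of (i) and (iii).} On $B_L$ we have $|g_L^*-g_L|\le C\ell_Lh_L$ and $|Dg_L^*-Dg_L|\le Ch_L$. Also $|y-g_L(x)|\le\ell_Lh_L$ on $\spt(T)$. This gives (i). It also gives $|g_L^*-\phii|\le C\ell_Lh_L$ on $B_L$. Since $\sum_LD\theta_L=0$,
\[
D\phii=\sum_L\theta_LDg_L^*+\sum_L(g_L^*-\phii)\otimes D\theta_L=\sum_L\theta_LDg_L+O(\bh).
\]
So $|\vec\tau_{\phii}(x)-\vec\tau_{g_L}(x)|$, for $x\in B_L$, is bounded by $C\bh$ plus a multiple of the mutual distances of the planes $\vec\tau_{g_{L'}}(x)$ with $x\in B_{L'}$. By the triangle inequality,
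\[
|\vec T-\vec\tau_{\phii}(x)|\le C\sum_{L':\,x\in B_{L'}}|\vec T-\vec\tau_{g_{L'}}(x)|+C\bh(x).
\]
Squaring and integrating over $10B_L$ gives (iii).

\medskip
{\bf Proof of (ii).} We claim that on each disc $B_s(x)$ with $s\le|x|/100$ there is a cubic polynomial which differs from $\phii$ by at most $C|x|^{\gamma_1-2-\kappa}s^{3+\kappa}$.

Suppose first that $s\ge\ell(x)$, and let $g$ be a model at $(x,s)$. Both $g$ and $\phii$ are close to $\spt(T)$, so on $B_s(x)$
\[
|\phii-g|\le Cs\,h(x,s)\le Cs\,h(x,s)^\beta\le C|x|^{\gamma_1-2-\kappa}s^{3+\kappa}.
\]
By \eqref{e:model}, the Taylor polynomial of $g$ at $x$ will do.

Suppose next that $s<\ell(x)$, and let $x\in B_L$. Then $B_s(x)\subset3B_L$, where $\phii-g_L=\sum_{L'}\theta_{L'}(g_{L'}^*-g_L)$. By \eqref{e:interp} and Proposition \ref{p:center},
\[
[D^3(\phii-g_L)]_{\kappa,3B_L}\le C\ell_L^{-2-\kappa}h_L^\beta\le C|x|^{\gamma_1-2-\kappa}.
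\]
By \eqref{e:model} again, the Taylor polynomial of $\phii$ will do.

The claim and Campanato's characterization of H\"older spaces \cite{Cam} show that $\phii$ is $C^{3,\kappa}$ away from the vertex, with $[D^3\phii]_\kappa\le C|x|^{\gamma_1-2-\kappa}$ on $B_{|x|/2}(x)$. Since $|\phii|\le|u|+C|x|^a\le C|x|^{1+\gamma_1}$, interpolation gives (ii).

\medskip
{\bf Proof of (iv).} By (i) and (ii), Proposition \ref{p:center} applies to each $g_L$ with $\phi=\phii$ and a fixed $\Lambda$. In the original coordinates, using \eqref{e:mu}, it reads
\begin{equation}\label{e:centerL}
|\bb_{\phii}-(0,g_L^*-\phii)|\le\tfrac12|\bb_{\phii}|+\mathfrak r_L\ \text{ on }B_L,\qquad\int_{B_L}\mathfrak r_L\le C|x_L|^{\gamma_1-1}\ell_L^4h_L^2.
\end{equation}
Multiply by $\theta_L$ and sum. Since $\sum_L\theta_L(g_L^*-\phii)=0$, we get $|\bb_{\phii}|\le2\sum_L\theta_L\mathfrak r_L$, which gives (iv).\qed

\section{The construction of the approximating map}\label{s:normal}

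In this section we prove Theorem \ref{t:normal}. The normal coordinates $(\xi,\nu)$ and the map $\bn$ are now those of $\phii$.

By Theorem \ref{t:cm}(ii) and (iii), Proposition \ref{p:approx} applies to $T^{x_L,\ell_L}$ and $\phii$. In the original coordinates it gives $f_L:6B_L\to\Iq(\R^n)$ and $K_L\subset6B_L$ with
\[
|f_L|\le C\ell_Lh_L,\qquad\Lip(f_L)\le Ch_L^\beta.
\]
The maps $f_L$ and $f_{L'}$ agree a.e.\ on $K_L\cap K_{L'}$, since both describe the slices of $T$.

Let $K$ consist of $\Gamma$ and of those $x\notin\Gamma$ for which the following holds: $x\in K_L$ whenever $x\in3B_L$, and all the corresponding values $f_L(x)$ coincide. Let $f(x)$ be this common value, and let $f=Q\cur0$ on $\Gamma$. By the bounded overlap of the discs,
\begin{equation}\label{e:badset}
|B_L\setminus K|+\|T\|(\xi^{-1}(B_L\setminus K))\le C\ell_L^2h_L^{2+\beta}.
\end{equation}

\subsection{Extension}
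The weight $\varrho=\bh^\beta=|x|^{\gamma_1-4}\ell^4$ satisfies $|D\varrho|\le C\varrho/\ell$ off $\Gamma$. Let $\hat f=f/\varrho$ on $K\setminus\Gamma$, and $\hat f=Q\cur0$ on $\Gamma$. Then
\[
|\hat f|\le C_2\,\ell\bh^{1-\beta}\le C\ell.
\]
We claim that $\hat f$ is Lipschitz on $K$. If $\dist(x,x')\ge\ell(x)$, this follows from the last bound and from the Lipschitz continuity of $\ell$. If $\dist(x,x')<\ell(x)$, both points lie in some $3B_L$. There $\hat f=f_L/\varrho$, and this map has bounded Lipschitz constant.

The cone is bi-Lipschitz to a planar disc, so $\hat f$ has a Lipschitz extension by \cite[Theorem 1.7]{DS1}. We retract its values at $x$ onto the ball of radius $C_2\ell(x)\bh(x)^{1-\beta}$. This radius is a Lipschitz function of $x$, so the new map is still Lipschitz, and it is unchanged on $K$.

Now set $f=\varrho\hat f$ and $N_i=\bn f_i$. Then $|N|\le C\ell\bh$. Off $\Gamma$ the pointwise Lipschitz constant of $N$ is at most
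\[
C\big(\varrho+|D\varrho||\hat f|+|D\bn||f|\big)\le C\varrho+C|x|^{\gamma_1-1}\ell\bh\le C\bh^\beta.
\]
On $\Gamma$ it is zero, because $|N|\le C\ell\bh$.

\subsection{The errors}
By construction $T=\bT_F$ on $\xi^{-1}(K\setminus\Gamma)$, and $\etaa\circ N=\bb_{\phii}$ a.e.\ on $K\setminus\Gamma$. Over $B_L\setminus K$ the mass of $\bT_F$ is at most $C|B_L\setminus K|$, and $|\etaa\circ N|\le C\ell_Lh_L$. So \eqref{e:errors} follows from \eqref{e:badset}, Theorem \ref{t:cm}(iv), and the inequality $h_L^\beta\le|x_L|^{\gamma_1-2}\ell_L^2$.

It remains to treat $\Gamma$. For $q=(x,y)\in\spt(T)$, Theorem \ref{t:cm}(i) gives $|x-\xi(q)|\le C\ell(x)\bh(x)$. So $\ell(x)$ and $\ell(\xi(q))$ are comparable, and
\begin{equation}\label{e:dist}
|q-\bP(q)|\le C(\ell\bh)(\xi(q)).
\end{equation}
Thus the parts of $T$ and of $\bT_F$ in $\xi^{-1}(\Gamma)$ are both concentrated on $\Phii(\Gamma)$, where $\bP$ is the identity. Both currents are pushed by $\bP$ to $Q\cur\cM$, so both parts equal $Q\cur\cM\res\Phii(\Gamma)$. Since $N$ vanishes on $\Gamma$, we get $\mathfrak e(\Gamma)=0$.\qed

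\section{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:conformal} there is a homeomorphism $Z$ between two neighborhoods of the vertex such that $\Psii=\Phii\circ Z^{-1}$ is conformal. Near the vertex both $Z$ and $Z^{-1}$ are $2$-Lipschitz. We set
\[
\cN=N\circ Z^{-1},\qquad\cB_r=Z^{-1}(B_r),\qquad\bW(r)=\int_{\cB_r}|x|^{\gamma_1-2}|N|^2.
\]

\subsection{The estimates for $T$}
We claim that, for all small $r$,
\begin{equation}\label{e:final}
\mathfrak e(\cB_r)\le C\bW(r),\qquad\sup_{\cB_r}\bh^\beta\le C\min\{\bW(r)^{\eta_0},r^{\gamma_1}\}.
\end{equation}
Let $x\in\cB_r\setminus\Gamma$. Let $s=s(x)$ be given by Proposition \ref{p:scale}(ii), and put $h=h(x,s)$. Since $\ell(x)\le4s$, every $B_L$ which meets $B_{5s}(x)$ has $\ell_L\le5s$ and $h_L\le Ch$, and it lies in $B_{15s}(x)$. For these discs $\sum_L\ell_L^2\le Cs^2$. So \eqref{e:errors} gives
\begin{equation}\label{e:upper}
\mathfrak e_0(B_{5s}(x))\le Cs^2h^{2+\beta},\qquad\mathfrak e(B_{5s}(x))\le C|x|^{\gamma_1-2}s^4h^2.
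\end{equation}

Since $s=o(|x|)$, there is a disc of radius $s/4$ inside $B_r\cap B_{s/2}(Z(x))$. Its preimage under $Z$ contains a disc $D_x\subset\cB_r\cap B_s(x)$ of radius $s/10$. Apply \eqref{e:lower} with $\phi=\phii$ on the concentric disc of radius $s/20$. By \eqref{e:dist}, a point $q$ of $\spt(T)$ over the smaller disc has $\xi(q)\in D_x$, and its vertical distance from $\cM$ is at most $2|q-\bP(q)|\le Csh$. Hence
\[
c\,s^4h^2\le\int_{\xi^{-1}(D_x)}|q-\bP(q)|^2\,d\|T\|\le C\int_{D_x}|N|^2+Cs^2h^2\,\mathfrak e_0(D_x).
\]
By \eqref{e:upper} the last term is at most $Cs^4h^{4+\beta}$, and it can be absorbed. Therefore
\begin{equation}\label{e:charge}
|x|^{\gamma_1-2}s^4h^2\le C\int_{D_x}|x'|^{\gamma_1-2}|N|^2\,dx'.
\end{equation}

By Vitali's lemma there are disjoint discs $B_{s(x)}(x)$, with $x\in\cB_r\setminus\Gamma$, whose fivefold enlargements cover $\cB_r\setminus\Gamma$. The corresponding $D_x$ are disjoint subsets of $\cB_r$. Summing \eqref{e:upper} and \eqref{e:charge} over them gives the first estimate in \eqref{e:final}.

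For the second, \eqref{e:h} gives $|x|\ge h^{1/\sigma}$ and $s/|x|\ge h^{1/p}\ge h$. So by \eqref{e:charge}
\[
\bW(r)\ge c\,|x|^3\Big(\frac s{|x|}\Big)^4h^2\ge c\,h^{6+3/\sigma}.
\]
Since $\bh(x)\le Ch$, we obtain $\bh(x)^\beta\le C\bW(r)^{\eta_0}$. Finally $\bh^\beta\le|x|^{\gamma_1}$, which completes the proof of \eqref{e:final}.

\subsection{Rescaling}
We now dilate $T$, $\cM$, $\Psii$ and $\cN$ by $1/r_0$. We keep the names of the last three, and we define $\bF$ and $\cF$ in terms of the dilated maps.

By Theorem \ref{t:cm}(ii) and Lemma \ref{l:conformal}, on $\gB_{\bar Q,4}$ the dilated $\phii$ and $\Psii-(z,0)$ are $O_3(|z|^{1+\gamma_1})$, and $\lambda-1$ is $O_2(|z|^{\gamma_1})$. The constants are at most $Cr_0^{\gamma_1}$. Since $2\gamma_0<\gamma_1$ and $\gamma_0<\kappa$, this gives the smoothness requirements of Definition \ref{d:branching} with exponent $\gamma_0$, and also (i). Statement (ii) holds by construction.

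The sheets of the dilated $\cM$ are at least $3c_sr_0^{b-1}|z|^b$ apart, while $\spt(S)$ is within vertical distance $Cr_0^{a-1}|z|^a$ of them. For small $r_0$ we may therefore take $r_0^{(a+b)/2-1}$ as separation constant. The corresponding horned neighborhood with exponent $a$ contains $\spt(S)\cap\bC_1\setminus\{0\}$, and $\bP$ is defined on it. By \eqref{e:dist} and $|N|\le C\ell\bh\le C|x|^a$, the left hand side in (iii) is at most $Cr_0^{a-1}r^a$.

Finally, the measure $\mathfrak e$ scales like an area, and $\bW(r_0r)\le Cr_0^{2+\gamma_1}\bF(r)$ for $r\le1$. The sets $B_r$ are geodesically convex, so a bound on the pointwise Lipschitz constant is a bound on the Lipschitz constant. Thus \eqref{e:final} and Theorem \ref{t:normal} give
\begin{gather*}
\|S-\bT_\cF\|\big(\bP^{-1}(\Psii(B_r))\big)+\int_{B_r}|z|^{-1}|\etaa\circ\cN|\le Cr_0^{\gamma_1}\bF(r),\\
\Lip(\cN|_{B_r})\le C\min\{r_0^{2\eta_0}\bF(r)^{\eta_0},\ r_0^{\gamma_1}r^{\gamma_1}\}.
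\end{gather*}
Every constant now carries a positive power of $r_0$. Choosing $r_0$ small, we obtain (i)--(v).\qed

\appendix

\section{Conformal parametrization}

\begin{lemma}\label{l:conformal}
Let $\phii=O_3(|z|^{1+\gamma_1})$ near the vertex, with $\bar Q\gamma_1<1$. There is a homeomorphism $Z$ between two neighborhoods of the vertex such that $\Psii=\Phii\circ Z^{-1}$ is conformal. The first components of $Z$ and of $Z^{-1}$ are $z+O_3(|z|^{1+\gamma_1})$. Moreover $\Psii-(z,0)=O_3(|z|^{1+\gamma_1})$, and the conformal factor satisfies $\lambda-1=O_2(|z|^{\gamma_1})$.
\end{lemma}

\begin{proof}
The metric induced by $\Phii$ is a multiple of $|dz+k\,d\bar z|^2$, where $k$ is a smooth function of $D\phii$ which vanishes when $D\phii=0$. So $k=O_2(|z|^{\gamma_1})$. In the coordinate $w$, with $z=w^{\bar Q}$, the Beltrami coefficient is $\hat k=k\,(\bar w/w)^{\bar Q-1}$. It satisfies $|\hat k|+|w||D\hat k|\le C|w|^{\bar Q\gamma_1}$. Hence it is of class $C^{0,\bar Q\gamma_1}$ near $w=0$, and it vanishes at $0$.

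By the theorem of Korn and Lichtenstein (see \cite{Chern}) there is a local $C^{1,\bar Q\gamma_1}$ diffeomorphism $\zeta$ with $\zeta_{\bar w}=\hat k\zeta_w$, $\zeta(0)=0$ and $\zeta_w(0)=1$. Then $|\zeta-w|\le C|w|^{1+\bar Q\gamma_1}$. Set $Z=(\zeta^{\bar Q},\zeta)$. The function $v=\zeta^{\bar Q}-z$ satisfies
\[
|v|\le C|z|^{1+\gamma_1},\qquad v_{\bar z}-kv_z=k.
\]
Interior Schauder estimates on discs of radius comparable to $|z|$ give $v=O_3(|z|^{1+\gamma_1})$. The remaining bounds follow from the inverse function theorem and the chain rule. Finally $d(\zeta^{\bar Q})$ is a multiple of $dz+k\,d\bar z$, so $\Psii$ is conformal.
\end{proof}

\section{Staying inside $\Sigma$}\label{s:sigma}

In cases (a) and (c) write $y=(y^1,y^2)\in\R^{\bar n}\times\R^{n-\bar n}$ and $\Upsilon(x,y)=y^2-\Psi(x,y^1)$, so that $\Sigma=\{\Upsilon=0\}$. The graph of
\[
\hat\phii=\phii-(0,\Upsilon\circ\Phii)=(\phii^1,\Psi(x,\phii^1))
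\]
lies in $\Sigma$. We check that $\hat\phii$ satisfies Theorem \ref{t:cm}.

Statement (i) holds because $\Upsilon$ vanishes on $\spt(T)$, and (ii) follows from the chain rule. Since $D\Upsilon$ vanishes on the tangent planes of $T$, at $\|T\|$-a.e.\ point $q=(x,y)$ we have
\[
|D(\Upsilon\circ\Phii)(x)|\le C|\vec T(q)-\vec\tau_{\phii}(x)|+C\ell(x)\bh(x),
\]
and this gives (iii). Next expand $\Upsilon$ to first order at $\Phii(t)$ and average over the slice $\langle T,\xi,t\rangle$. We find
\[
\int_{B_L}|\hat\phii-\phii|\le C\int_{B_L}|\bb_{\phii}|+C\ell_L^4h_L^2.
\]
Now \eqref{e:centerL} holds with $\hat\phii$ in place of $\phii$. Summing as before gives $|\bb_{\hat\phii}|\le2|\hat\phii-\phii|+2\sum_L\theta_L\mathfrak r_L$, and (iv) follows. After Section \ref{s:cm} we used no property of $\phii$ other than Theorem \ref{t:cm}, so we may replace $\phii$ by $\hat\phii$.

In the normal coordinates of $\hat\phii$, the implicit function theorem describes $\Sigma$ as $\{\nu^2=\psi(\xi,\nu^1)\}$, with
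\[
\psi(\xi,0)=0,\qquad|D_\nu\psi|\le C,\qquad|D_\xi\psi|\le C|\xi|^{\gamma_1-1}|\nu^1|.
\]
In Section \ref{s:normal} we replace each $f_i$ by $(f_i^1,\psi(\,\cdot\,,f_i^1))$. This changes nothing a.e.\ on $K$ and preserves the bounds on the height and on the pointwise Lipschitz constant. So Theorem \ref{t:normal} still holds, and now all the points $F_i(x)$ lie in $\Sigma$.

\end{document}
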